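\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\def\ra{\rightarrow}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\bP{{\mathbb P}}
\def\Bl{\mathrm{Bl}}
\def\Pic{\mathrm{Pic}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\Sec{\mathrm{Sec}}
\def\IJ{\mathrm{IJ}}
\def\JJ{\mathrm{J}}
\def\eps{\varepsilon}

\title[Sections of height twelve fibrations]{Sections of height twelve quartic del Pezzo fibrations via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The sections of a del Pezzo fibration $\pi:\cX\ra\bP^1$ of given height
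form a quasi-projective scheme, which maps to the intermediate Jacobian
$\IJ(\cX)$. One would like to know when this scheme is irreducible, and to
describe the fibers of the map. These questions have been studied for:
\begin{itemize}
\item quadric surface fibrations \cite{HTquad};
\item quartic del Pezzo fibrations of small height \cite{HT};
\item del Pezzo fibrations in general, by breaking sections \cite{LT1,LT2};
\item quartic del Pezzo fibrations obtained by blowing up quadric surface
fibrations \cite{Tan}.
\end{itemize}

The main result of Hassett and Tschinkel in \cite[\S 10]{HT} concerns a generic
quartic del Pezzo fibration of height twelve. Its total space differs along a
single rational curve from the blow-up of $\bP^3$ in a curve $C$ of degree
eight and genus seven. They show that, for $d\le 6$, the sections coming from
$(3d-1)$-secant rational curves of degree $d$ are parametrized by
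$\Sym^{d+1}(C)$. Each degree has its own construction, and from $d=3$ on these
use residuation in quartic K3 surfaces. For $d=4$ and $d=6$ the inverse maps
come from the companion paper \cite{HTembed}, written in characteristic zero.
The argument there for $d=6$ specializes Mukai's reconstruction of a K3 surface
from a curve of genus eleven, passes to genus seven by degeneration, and rules
out ramification by computing an explicit example. We know of no other proof.

This paper gives a single argument, valid for all $d$ and in every
characteristic other than two. Put $n=d+1$. A section lifts to a curve cut out
by $n$ linear equations in a projective bundle. Expressing the two quadrics
that define $\cX$ through these equations produces a pencil of $n\times n$
matrices, and \emph{the eigenvectors of this pencil give $n$ points of $C$}.
In a basis of eigenvectors the linear equations can be read off from the
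points, so Cramer's rule recovers the section.

The result is stated in Section~\ref{sect:basic} and the correspondence is
constructed in Section~\ref{sect:explicit}. Section~\ref{sect:structure}
completes the proof by showing that no component of the space of sections is
missed and that this space is nonempty. Section~\ref{sect:AJ} is a supplement
identifying the Abel-Jacobi map. The theorems of \cite{HTembed} on K3 surfaces
are neither used nor reproved.

Several ingredients have precedents. Encoding a rational curve by a pencil of
linear equations is the state-space realization of control theory \cite{Kal};
for a quadratic constraint on the curve becoming a matrix identity, compare
\cite{AG}. For a single quadric, our formula (\ref{eqn:cramer}) has the form of
the vectorial Ribaucour transformation in \cite[Prop.~4]{Dol}, where the quadric
prescribes the symmetric part of a matrix. Here the second quadric prescribes
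the skew part, and a general section arises in this way exactly once. The
existence of sections is proved by smoothing a reducible curve, as in
\cite{KMM}. The geometry in Section~\ref{sect:basic} is that of \cite{HT}.

\section{Basic properties of height twelve fibrations}
\label{sect:basic}

The ground field $k$ is algebraically closed, with $\mathrm{char}(k)\neq 2$.
Let $s,t$ be coordinates on $\bP^1$ and put
$$W_n=\cO_{\bP^1}(-1)^n\oplus\cO_{\bP^1}.$$
The generic fibration of height twelve \cite[\S 4, Case 5]{HT} is cut out in
$\bP(W_4)$, the bundle of lines in $W_4$, by two generic sections of
$\Sym^2(W_4^{\vee})(-1)$. In suitable fiber coordinates
$x=(x_0,\ldots,x_3)$ and $w$, it is
$$\cX=\{q_0=q_1=0\},\qquad q_i(x,w)=Q_i(x)-wx_i,\qquad Q_i=sA_i+tB_i,$$
where $A_0,A_1,B_0,B_1$ are generic quadratic forms in $x$. The locus $x=0$ is
the \emph{canonical section} $\sigma$. We write $q_\lambda=q_0-\lambda q_1$,
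and use the same convention for other pairs indexed by $0$ and $1$, apart from
the coordinates.

Consider the curve
\begin{equation}\label{eqn:C}
C=\{(\lambda,x):\ x_0-\lambda x_1=A_\lambda(x)=B_\lambda(x)=0\}
\subset\bP^1\times\bP^3 .
\end{equation}
It is a complete intersection of bidegrees $(1,1),(1,2),(1,2)$. By Bertini and
adjunction it is smooth and connected of genus seven, and $\lambda:C\ra\bP^1$
has degree four. Thus:
\begin{quote}
A nonzero vector $c\in k^4$ gives a point of $C$ over $\lambda$ if and only if
$q_\lambda(c,w)=0$ identically in $s,t,w$.
\end{quote}

The entries of the matrix
$$\begin{pmatrix}A_0&B_0&-x_0\\ A_1&B_1&-x_1\end{pmatrix}$$
have no common zero, so $C$ embeds in $\bP^3$, with degree eight, as the locus
where the rank drops. The equations of $\cX$ say that $(s,t,w)$ is in the kernel
of this matrix. Locally on $\bP^3$ the matrix is equivalent to
$\left(\begin{smallmatrix}1&0&0\\0&g&h\end{smallmatrix}\right)$, where $g,h$
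generate the ideal of $C$, so the projectivized kernel is $\Bl_C(\bP^3)$.
In it, $s=t=0$ defines the proper transform $\tilde E$ of the line
$E=\{x_0=x_1=0\}$. Hence
\begin{equation}\label{eqn:blowup}
\cX\setminus\sigma\simeq\Bl_C(\bP^3)\setminus\tilde E ,
\end{equation}
and $\pi$ corresponds to the pencil of cubic surfaces
\begin{equation}\label{eqn:cubics}
x_0q_1-x_1q_0=sF+tG,
\end{equation}
where $F=x_0A_1-x_1A_0$ and $G=x_0B_1-x_1B_0$. The base locus is $C\cup E$.

A section $R$ of $\pi$ is a line subbundle $\cO(-n)\subset W_4$ on which $q_0$
and $q_1$ vanish. We call $n$ its \emph{degree}; it equals $-K_{\cX}\cdot R$,
and the anticanonical height of \cite{HT} is $n-2$. Concretely, $R$ is given up
to a scalar by four forms $x(s,t)$ of degree $n-1$ and a form $w(s,t)$ of degree
$n$, without common zero. Let $\Sec_n$ be the reduced scheme of sections of
degree $n$. It is defined by $4n$ equations in an open subset of $\bP^{5n}$, so
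\begin{equation}\label{eqn:dim}
\text{every component of $\Sec_n$ has dimension at least $n$.}
\end{equation}

Clearly $\Sec_0=\{\sigma\}$. A section of degree one has $x$ constant and
nonzero, so $\Sec_1$ consists of the exceptional fibers over the points of
$C\setminus E$. Now let a rational curve in $\bP^3$ of degree $d\ge1$ be
\emph{$(3d-1)$-secant} to $C$, meaning that its proper transform has
intersection number $3d-1$ with the exceptional divisor. On the normalization,
$s$ and $t$ are sections of a line bundle of degree one. If they have a common
zero, the curve lies in one cubic of the pencil. Otherwise it gives a section of
degree $d+1$ disjoint from $\sigma$. By (\ref{eqn:blowup}), all sections of
degree $d+1$ disjoint from $\sigma$ arise in this way.

\begin{theo}\label{theo:main}
Fix $n\ge1$, and let $\pi:\cX\ra\bP^1$ be a generic quartic del Pezzo fibration
of height twelve. Then
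\begin{itemize}
\item $\Sec_n$ is irreducible and birational to $\Sym^n(C)$;
\item for $n=d+1\ge 2$, its general member comes from a smooth rational curve
of degree $d$ in $\bP^3\setminus E$ that meets $C$ in $3d-1$ distinct points.
\end{itemize}
\end{theo}

Together with $\Sec_0=\{\sigma\}$, the cases $n\le7$ make up the list in
\cite[\S 10]{HT}:

\smallskip
\begin{center}
\begin{tabular}{cll}
$n$ & image in $\bP^3$ & birational model of $\Sec_n$\\
\hline
1 & point of $C$ & $C$\\
2 & secant line & $\Sym^2(C)$\\
3 & $5$-secant conic & $\Sym^3(C)$\\
4 & $8$-secant twisted cubic & $\Sym^4(C)$\\
5 & $11$-secant quartic & $\Sym^5(C)$\\
6 & $14$-secant quintic & $\Sym^6(C)$\\
7 & $17$-secant sextic & $\Sym^7(C)$
\end{tabular}
\end{center}

\section{Explicit realization of sections}
\label{sect:explicit}

\subsection*{From sections to matrices}
Use fiber coordinates $u=(u_1,\ldots,u_n)$ and $w$ on $W_n$, and write
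$\langle\ ,\ \rangle$ for the standard pairing of column vectors. A homomorphism
$f:W_n\ra\cO^n$ has the form
$$f(u,w)=M(s,t)\,u-w\,b,$$
where $M=(m_{jl})$ is an $n\times n$ matrix of linear forms in $s,t$, and
$b\in k^n$.

\begin{defi}
A \emph{presentation} of $R\in\Sec_n$ consists of a constant $4\times n$ matrix
$\Gamma$ and a surjection $f:W_n\ra\cO^n$, such that $(u,w)\mapsto(\Gamma u,w)$
maps $\ker(f)$ isomorphically onto $R\subset W_4$.
\end{defi}

\begin{prop}\label{prop:present}
Let $R\in\Sec_n$ be given by the forms $x(s,t),w(s,t)$.
\begin{itemize}
\item The presentations of $R$, up to automorphisms of $\cO^n$, correspond
bijectively to the bases $u(s,t)$ of the space of forms of degree $n-1$.
\item For each presentation there are unique constant $n\times n$ matrices
$P_0,P_1$ such that, identically in $s,t,u,w$,
\begin{equation}\label{eqn:P}
q_i(\Gamma u,w)=\langle P_iu,f(u,w)\rangle,\qquad i=0,1.
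\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Consider a subbundle $(u(s,t),w(s,t)):\cO(-n)\ra W_n$, with quotient $V$. The
sequence
$$0\ra V^{\vee}(-1)\ra\cO^n\oplus\cO(-1)\ra\cO(n-1)\ra0$$
shows that $V^{\vee}(-1)$ has no cohomology, i.e., that $V$ is trivial, exactly
when $u(s,t)$ is a basis. In that case there is a unique $\Gamma$ with
$x(s,t)=\Gamma u(s,t)$. This proves the first assertion.

For the second, twist the Koszul complex of $f$,
$$0\ra\textstyle\bigwedge^2\cO^n\ra\cO^n\otimes W_n^{\vee}\ra
\Sym^2(W_n^{\vee})\ra\cO(2n)\ra0,$$
by $\cO(-1)$. The first term then has no cohomology. So a section of
$\Sym^2(W_n^{\vee})(-1)$ vanishing on $\ker(f)$, such as $q_i(\Gamma u,w)$, is
uniquely a combination of the components $f_1,\ldots,f_n$ with coefficients in
$H^0(W_n^{\vee}(-1))$. This last space consists of the linear forms in $u$ with
constant coefficients.
\end{proof}

A change of presentation multiplies the pencil $P_\lambda=P_0-\lambda P_1$ on
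the left and right by constant invertible matrices. If $P_\lambda v=0$, then
$q_\lambda(\Gamma v,w)=0$ by (\ref{eqn:P}). Thus $\Gamma v$ is either zero or a
point of $C$ over $\lambda$.

\begin{prop}\label{prop:kernel}
If $P_\lambda$ is singular for some $\lambda\in k$, then $\Gamma$ is not
identically zero on $\ker(P_\lambda)$. Moreover, $P_\lambda$ is invertible for
general $\lambda$.
\end{prop}

\begin{proof}
Suppose that $\Gamma$ vanishes on $K=\ker(P_\lambda)\ne0$. Replacing $u$ by
$u+v$ in (\ref{eqn:P}), with $v\in K$, we find
$$\langle P_\lambda u,M(s,t)v\rangle=0\quad\text{for all }u.$$
So $M(s,t)$ maps $K$ to $\mathrm{im}(P_\lambda)^{\perp}$, which has the same
dimension. The determinant of this map vanishes at some point of $\bP^1$. Over
that point $\ker(f)$ contains a vector $(v,0)$ with $0\neq v\in K$. Its image
$(\Gamma v,0)$ is zero, contrary to the definition of a presentation.

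If $\det(P_\lambda)$ vanished identically, the first assertion, applied to a
general value of $\lambda$, would give a kernel vector $v$ over $k(\lambda)$
with $\Gamma v\neq0$. This would be a rational section of $\lambda:C\ra\bP^1$,
which is impossible since $C$ has genus seven.
\end{proof}

Replace $q_0,q_1$ by a general basis of their span, changing $x_0,x_1$
accordingly. By Proposition~\ref{prop:kernel}, $P_1$ is now invertible on a
dense open subset of each component of $\Sec_n$. There we replace $f$ by
$P_1^{T}f$, which makes $P_1$ the identity. We call such a presentation
\emph{normalized} and write $\Lambda$ for $P_0$. Then (\ref{eqn:P}) becomes
\begin{equation}\label{eqn:key}
q_\lambda(\Gamma u,w)=\langle(\Lambda-\lambda)u,f(u,w)\rangle
\quad\text{for all }\lambda.
\end{equation}
By Proposition~\ref{prop:present}, $\GL_n$ acts simply transitively on the
normalized presentations of a given section, by
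\begin{equation}\label{eqn:action}
(\Lambda,\Gamma,f)\mapsto(g^{-1}\Lambda g,\ \Gamma g,\ g^{T}f(gu,w)).
\end{equation}

Let $U\subset\Sec_n$ be the open subset where $P_1$ is invertible and $\Lambda$
has distinct eigenvalues. If $v_1,\ldots,v_n$ is a basis of eigenvectors, each
$\Gamma v_j$ is nonzero by Proposition~\ref{prop:kernel}. We obtain
$$\Psi:U\ra\Sym^n(C),\qquad R\mapsto[\Gamma v_1]+\cdots+[\Gamma v_n].$$
This is a morphism. Indeed, if we take the monomials for $u(s,t)$, then $f$ and
the $P_i$ are found by solving linear systems of constant rank, and $\Lambda$
can be diagonalized \'etale locally on $U$.

\subsection*{From points to sections}
Write $Q_\lambda(c,c')=Q_\lambda(c+c')-Q_\lambda(c)-Q_\lambda(c')$ for the polar
form of $Q_\lambda$.

\begin{prop}\label{prop:formula}
Let $c_1,\ldots,c_n\in k^4$ represent points of $C$ over distinct values
$\lambda_1,\ldots,\lambda_n\in k$. Let $\Gamma$ have columns $c_j$, and let
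$\Lambda=\mathrm{diag}(\lambda_1,\ldots,\lambda_n)$. Then (\ref{eqn:key}) holds
for exactly one $f=Mu-wb$, namely
\begin{equation}\label{eqn:formula}
b_j=x_1(c_j),\qquad m_{jj}=Q_1(c_j),\qquad
m_{jl}=\frac{Q_{\lambda_l}(c_j,c_l)}{\lambda_j-\lambda_l}\quad(j\neq l).
\end{equation}
\end{prop}

\begin{proof}
Comparing the coefficients of $u_jw$, $u_j^2$, and $u_ju_l$, we see that
(\ref{eqn:key}) is equivalent to
\begin{align*}
x_0(c_j)-\lambda x_1(c_j)&=(\lambda_j-\lambda)\,b_j,\\
Q_\lambda(c_j)&=(\lambda_j-\lambda)\,m_{jj},\\
Q_\lambda(c_j,c_l)&=(\lambda_j-\lambda)\,m_{jl}+(\lambda_l-\lambda)\,m_{lj}.
\end{align*}
All terms have degree at most one in $\lambda$. The left sides of the first two
equations vanish at $\lambda_j$ because $c_j$ lies on $C$, so these equations
have unique solutions. The third holds if and only if it holds at $\lambda_l$
and at $\lambda_j$.
\end{proof}

Solving $f=0$ by Cramer's rule, we get forms of degrees $n-1$ and $n$:
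\begin{equation}\label{eqn:cramer}
x(s,t)=\Gamma\,\mathrm{adj}(M)\,b,\qquad w(s,t)=\det(M).
\end{equation}
They satisfy $q_0=q_1=0$ by (\ref{eqn:key}). Rescaling or permuting the $c_j$ is
an instance of (\ref{eqn:action}), and changes these forms only by a common
scalar. Let $U'\subset\Sym^n(C)$ be the open set of divisors for which the
$\lambda_j$ are finite and distinct and the forms (\ref{eqn:cramer}) have no
common zero. Then (\ref{eqn:cramer}) defines a morphism $\Phi:U'\ra\Sec_n$.

\begin{coro}\label{coro:iso}
$\Psi$ and $\Phi$ are mutually inverse isomorphisms between $U$ and $U'$.
\end{coro}

\begin{proof}
Let $D\in U'$. The maximal minors of $f$ are, up to sign, the entries of
$\mathrm{adj}(M)b$ and $\det(M)$, so they have no common zero. Thus
$(\Gamma,f)$ is a normalized presentation of $\Phi(D)$, and its eigenvectors are
the standard basis vectors. Hence $\Phi(D)\in U$ and $\Psi(\Phi(D))=D$.

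Conversely, $R\in U$ has a normalized presentation with $\Lambda$ diagonal. The
columns of $\Gamma$ represent the points of $\Psi(R)$, and $f$ is given by
(\ref{eqn:formula}), by uniqueness. The vector of signed maximal minors of the
surjection $f$ generates its kernel, so the forms (\ref{eqn:cramer}) generate
$R$. Hence $\Psi(R)\in U'$ and $\Phi(\Psi(R))=R$.
\end{proof}

\begin{exam}\label{exam:small}
Since $x(s,t)=\sum u_j(s,t)c_j$, the image of $\Phi(c_1+\cdots+c_n)$ in $\bP^3$
lies in the span of the $c_j$. For $n=2$ it is the secant line through
$c_1,c_2$, and for $n=3$ it is a conic in the plane through $c_1,c_2,c_3$.
\end{exam}

\section{Structure of the spaces of sections}
\label{sect:structure}

It remains to show that $U$ is dense in $\Sec_n$ and that the curves described
in Theorem~\ref{theo:main} exist.

\subsection*{Repeated eigenvalues}

\begin{prop}\label{prop:dense}
Every irreducible component of $\Sec_n$ meets $U$.
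\end{prop}

\begin{proof}
Suppose that $\Lambda$ has $\nu$ distinct eigenvalues at the general point of
some component. We must show that $\nu=n$. The characteristic polynomial depends
on at most $\nu$ parameters, and it determines the conjugacy class up to
finitely many choices. By (\ref{eqn:dim}), we can therefore fix one matrix
$\Lambda$, with $\nu$ distinct eigenvalues, that occurs for a family of sections
of dimension at least $n-\nu$. Let $z$ be the dimension of its centralizer. By
(\ref{eqn:action}), the normalized presentations $(\Gamma,f)$ with this
$\Lambda$ depend on at least $n-\nu+z$ parameters. Decompose the
$k[\Lambda]$-module $N=k^n$ into Jordan blocks $N_1,\ldots,N_r$; note that
$r\ge\nu$.

\smallskip\noindent{\bf Parameters in $f$:}
For fixed $\Gamma$, two solutions of (\ref{eqn:key}) have the same $b$. Their
matrices $M$ differ by $s\omega+t\omega'$, where each of the bilinear forms
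$\omega,\omega'$ vanishes on all pairs $(u,u)$ and $(\Lambda u,u)$. Such a form
is alternating and makes $\Lambda$ self-adjoint, so it is a linear functional on
$$\textstyle\bigwedge^2_{k[\Lambda]}N=\bigoplus_{j<l}N_j\otimes_{k[\Lambda]}N_l.$$
For Jordan blocks, $N_j\otimes_{k[\Lambda]} N_l$ and
$\Hom_{k[\Lambda]}(N_j,N_l)$ have equal dimension, so this space has dimension
$(z-n)/2$. Thus $f$ contributes at most $z-n$ parameters, and
\begin{equation}\label{eqn:lower}
\text{$\Gamma$ depends on at least $2n-\nu$ parameters.}
\end{equation}

\smallskip\noindent{\bf Parameters in $\Gamma$:}
Take a block of size $a$ with eigenvalue $\mu$, and a basis
$e_0,\ldots,e_{a-1}$ with $(\Lambda-\mu)e_i=e_{i-1}$, where $e_{-1}=0$. Over
$k[\eps]/(\eps^a)$, the vector $e=\sum\eps^ie_i$ satisfies
$\Lambda e=(\mu+\eps)e$. The vector $\gamma=\Gamma e$ records the restriction of
$\Gamma$ to the block, and by (\ref{eqn:key}) it solves the equations
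(\ref{eqn:C}) with $\lambda=\mu+\eps$. The linear equation eliminates $x_0$,
leaving three coordinates subject to two quadratic equations. Let $h$ be the
order of vanishing of $\gamma$ in $\eps$.

If $2h\ge a$, there are at most $3a/2$ coefficients left to choose. If $2h<a$,
write $\gamma=\eps^hc$, with $c$ defined modulo $\eps^{a-h}$. Modulo
$\eps^{a-2h}$, the vector $c$ gives a point of $C$ lying over $\mu+\eps$. There
are finitely many such points. This is clear if $a-2h=1$; if $a-2h\geq2$, then
$d\lambda\neq0$ at the underlying closed point, so $\lambda$ is \'etale there
and the lift is unique. Scaling by a unit gives $a-2h$ parameters, and the
remaining coefficients of $c$ give $3h$. The total is $a+h\le 3a/2$.

So a block of size $a$ contributes at most $2a-1$ parameters, and at most $a$ if
$\Gamma e_0\neq0$. The first bound and (\ref{eqn:lower}) give
$2n-\nu\le 2n-r$, whence $r=\nu$. Each eigenspace is therefore a line, and
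Proposition~\ref{prop:kernel} shows that $\Gamma e_0\neq0$ for every block. The
second bound now gives $2n-\nu\le n$, so $\nu=n$.
\end{proof}

\subsection*{Existence of sections}

\begin{prop}\label{prop:exist}
Fix $d\ge1$. For generic $\cX$ there is a smooth rational curve of degree $d$ in
$\bP^3\setminus E$ whose scheme-theoretic intersection with $C$ consists of
$3d-1$ reduced points.
\end{prop}

\begin{proof}
The cubics $F,G$ in (\ref{eqn:cubics}) are a generic pair containing $E$. We
construct a nodal curve for one pair, and then deform both the curve and the
pair.

Let $S=\{F=0\}$ be a smooth cubic surface containing $E$, and suppose first that
$d\ge2$. There is a smooth rational curve $T\subset S\setminus E$ of degree
$d-1$. To see this, realize $S$ as the blow-up of $\bP^2$ at $p_1,\ldots,p_6$,
with $E$ lying over $p_6$. The exceptional curve over $p_1$ has degree one. For
$j\geq 1$, a general plane curve of degree $j$ with multiplicity $j-1$ at $p_1$
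gives degree $2j+1$, and a general such curve through $p_2$ gives degree $2j$.

Let $L$ be a general line through a point $p\in T$. It misses $E$, and meets $S$
transversally in $p$ and two points $c,c'\notin T$. Let $G$ be a general cubic
vanishing on $E\cup\{c,c'\}$. Then:
\begin{itemize}
\item $G(p)\neq0$;
\item $G$ has $3(d-1)$ simple zeros on $T$;
\item the curve $F=G=0$ is smooth at $c$ and $c'$, with skew tangent lines.
\end{itemize}
For the first property, consider a union of three planes through $E$, $c$, and
$c'$ respectively. For the others, use the cubics $\ell\ell'\ell''$, where the
linear forms $\ell$ and $\ell'$ vanish on $E$ and $L$ respectively. These span
the first-order jets at each point outside $E\cup L$, so a multiple zero at a
given point of $T\setminus\{p\}$ imposes two conditions on $G$. Taking $\ell''$
to vanish at just one of $c,c'$, we can also vary the restrictions of $dG$ to
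the tangent planes of $S$ at $c$ and $c'$ arbitrarily and independently.

Thus $L\cup T$ is a nodal curve of degree $d$ and arithmetic genus zero, meeting
$F=G=0$ in $3d-1$ reduced points away from its node. It lifts isomorphically to
a curve $Z$ in the smooth locus of the blow-up
$$Y=\{sF+tG=0\}\subset\bP^1\times(\bP^3\setminus E).$$
The two skew tangent lines span distinct planes with $L$. These planes split
$N_{L/\bP^3}$ as $\cO(1)^2$, and blowing up lowers the degree of each summand by
one. Hence $T_Y|_L\simeq\cO(2)\oplus\cO^2$. Since $T$ lies in the fiber
$S\setminus E$ of $Y\ra\bP^1$, the bundle $T_Y|_T$ has a filtration with
quotients $\cO(2)$, $\cO(d-3)$, and $\cO$. The sequence
$$0\ra T_Y|_L(-p)\ra T_Y|_Z\ra T_Y|_T\ra0$$
gives $H^1(Z,T_Y|_Z)=0$. For $d=1$ we omit $T$, take $L$ to be a general line,
and reach the same conclusion.

We now use the following standard fact \cite[II.1.7]{Kol}. Given a flat
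projective family of nodal curves and a smooth quasi-projective family of
varieties over a common base, the relative scheme of morphisms is smooth over
the base at any $g:Z\ra Y$ with $H^1(Z,g^*T_Y)=0$. Apply this to a smoothing of
$Z$ and to the smooth loci of the varieties $Y$, as $F$ and $G$ vary. We obtain
a map $\bP^1\ra Y$ deforming $Z\subset Y$, for generic $F$ and $G$. Being
embedded in $\bP^3\setminus E$ and meeting the exceptional divisor transversally
are open conditions, so the general such deformation is the required curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We saw in Section~\ref{sect:basic} that $\Sec_1$ is nonempty, and
Proposition~\ref{prop:exist} gives the same for $n\ge2$. By
Proposition~\ref{prop:dense}, $U$ is dense in $\Sec_n$. By
Corollary~\ref{coro:iso}, it is isomorphic to an open subset of $\Sym^n(C)$.
This proves the first assertion. The properties in the second assertion are
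open, and hold for some section by Proposition~\ref{prop:exist}, so they hold
for the general one.
\end{proof}

\section{The Abel-Jacobi map}
\label{sect:AJ}

By (\ref{eqn:blowup}) and the blow-up formula, $\IJ(\cX)\simeq\JJ(C)$. Up to
sign and translation, the Abel-Jacobi map takes a curve in $\bP^3\setminus E$ to
the class of its intersection with $C$. For $n\geq 2$ and general
$D\in\Sym^n(C)$, let $R_D\subset\bP^3$ be the image of $\Phi(D)$, and put
$$\delta(D)=[R_D\cap C]\in\Pic^{3n-4}(C).$$

\begin{prop}\label{prop:AJ}
Fix $n\ge 2$ and let $\cX$ be generic. The class $\delta(D)-(-1)^nD$ does not
depend on $D$.
\end{prop}

\begin{proof}
We may assume that $k$ is uncountable. The case $n=2$ follows from
Example~\ref{exam:small}; we pass from $n$ to $n+1$. Let $f_1,\ldots,f_{n+1}$ be
the equations (\ref{eqn:formula}) for a general divisor $D+c$. Setting
$u_{n+1}=0$ in the first $n$ of them gives the equations for $D$. So
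$f_1=\cdots=f_n=0$ defines a $\bP^1$-bundle $\Sigma\ra\bP^1$, on which
$u_{n+1}=0$ and $f_{n+1}=0$ are sections. They are mapped by $x=\Gamma u$ to
$R_D$ and $R_{D+c}$.

On $\Sigma$, equation (\ref{eqn:key}) reads $q_1=u_{n+1}f_{n+1}$ and
$q_0=\lambda(c)q_1$. A zero of $x$ would lie on one of the two sections, where
$x$ does not vanish, so $x:\Sigma\ra\bP^3$ is a morphism. By (\ref{eqn:cubics}),
$$sF+tG=(x_0-\lambda(c)x_1)\,u_{n+1}f_{n+1}\quad\text{on }\Sigma.$$
Let $\Pi\supset E$ be the plane $x_0=\lambda(c)x_1$. Away from $\Pi$, the
preimage of $C$ in $\Sigma$ is locally defined by $u_{n+1}f_{n+1}$ and one of
$F,G$. By the projection formula, the divisor $x_*[\Sigma]$ cuts out
$R_D\cap C+R_{D+c}\cap C$ on $C\setminus\Pi$. But $x_*[\Sigma]$ is linearly
equivalent to a multiple of $\Pi$. Hence $\delta(D)+\delta(D+c)$ lies in the
countable group generated by the points of $C\cap\Pi$, and so is constant as $D$
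varies with $c$ fixed.

By induction, $\delta(D+c)-(-1)^{n+1}(D+c)$ is independent of $D$. It is
symmetric in all $n+1$ points, so it is also independent of $c$.
\end{proof}

The classical description of the map $\Sym^n(C)\ra\Pic^n(C)$ now yields:

\begin{coro}
For generic $\cX$, the Abel-Jacobi map $\Sec_n\dashrightarrow\JJ(C)$ is
birational onto a theta divisor when $n=6$, and birational when $n=7$. When
$n>7$ it is dominant, with general fiber birational to $\bP^{n-7}$.
\end{coro}

\end{document}
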